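\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\rl}{\mathbb R}
\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\cont}{\mathcal C}
\newcommand{\wh}{\widehat}
\newcommand{\hR}[1]{\widehat{#1}_{\operatorname{rat}}}

\begin{document}
\title{The rational hull of a fibered set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rational hull and the rational algebra of a compact set in $\C^n$ that is fibered over a set $\Gamma$ with $\R(\Gamma)=\cont(\Gamma)$, when the polynomial hulls of the fibers are formed by analytic curves. The description of the hull is purely topological. If the first Betti number $b$ is finite, the set is rationally convex exactly when no positive holomorphic chain has null-homologous boundary in it, and the hull is obtained by adjoining such chains $b+1$ times. This bound is sharp, and one step need not suffice even for a smooth surface in $\C^2$. These results replace two inclusions of Anderson, Gupta and Stout by equalities.
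\end{abstract}
\maketitle

\section{Introduction}

By the argument principle, a compact Riemann surface whose boundary lies in a compact set $X\subset\C^n$, and bounds there, belongs to the rational hull of $X$ (see \cite{St63,DG14}). This obstruction accounts for the hulls of the tori of Duval and Sibony \cite{DS98} and of Rudin's Klein bottle \cite{Ru81,AGS}. Converses are known in special situations. Duval and Gayet \cite{DG14} proved that a totally real torus unknotted in $S^3$ either is rationally convex or has an annulus or a pair of discs in its rational hull. Dimitroglou Rizell and Lawrence \cite{DL25} used holomorphic fillings to obtain rationally convex surfaces of higher genus. In this paper we find all the obstructions for fibered sets.

We write $\wh X$ for the polynomial hull of $X$. The {\em rational hull} $\hR X$ consists of the points $z$ such that every polynomial vanishing at $z$ has a zero on $X$, and $X$ is {\em rationally convex} if $\hR X=X$. The closure in $\cont(X)$ of the rational functions without poles on $X$ is denoted by $\R(X)$. If $V=\{F=0\}$ misses $X$, with $F$ entire, then $\R_V(X)$ is the closure of the functions $G/F^k$, $G$ entire.

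The closest earlier result is due to Anderson, Gupta and Stout \cite[Theorem 1.1]{AGS}. {\em Let $f$ be a nonconstant rational function on $\C^2$ without poles on $X$, let $\Gamma=f(X)$ satisfy $\R(\Gamma)=\cont(\Gamma)$, and put $X_t=X\cap f^{-1}(t)$. If an analytic curve $V$ misses $X$, then $\hR X$ is contained in the union of $X$ and those bounded components of the curves $f^{-1}(t)\setminus X_t$ that miss $V$. Moreover, $\R(X)$ contains each $\psi\in\cont(X)$ with $\psi|X_t\in\R_V(X_t)$ for all $t$.} (We understand components to be irreducible components.) The curve $V$ has to be supplied, and the theorem does not say which components actually lie in the hull.

We work in any dimension. Let $f=(p_1/q,\dots,p_m/q)$ be a rational map from $\C^n$ to $\C^m$, where $q$ has no zeros on $X$, and define $\Gamma$ and $X_t$ as above. We say that $X$ is {\em fibered by $f$} if
\begin{enumerate}
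\item[(F1)] $\R(\Gamma)=\cont(\Gamma)$, and
\item[(F2)] each $\wh{X_t}\setminus X_t$ is empty or a purely one-dimensional analytic subset of $\C^n\setminus X_t$.
\end{enumerate}
Condition (F2) is automatic in the setting of \cite{AGS}, by Lemma~\ref{lem_curve}. By Alexander's theorem \cite{Al71}, it also holds whenever each $X_t$ lies in a connected compact set of finite length.

A {\em leaf over $t$} is an irreducible component of $\wh{X_t}\setminus X_t$. Leaves over different points may meet in $\C^n$, so we also regard them as subsets of the compact set
\[
Y=\{(t,z)\in\Gamma\times\C^n: z\in\wh{X_t}\}.
\]
We identify $X$ with the graph of $f|X$ in $Y$, and denote the graph of $f|\hR X$ by $H$. For $Z\subset\Gamma\times\C^n$ we put $Z_t=\{z:(t,z)\in Z\}$.

Suppose that $\varphi\in\cont(Y)$ has no zeros on $X$. Its pull-back to the normalization of a leaf $D$ has a compact zero set. Let $\deg(\varphi,D)$ be the winding number of this pull-back along the boundary of any smoothly bounded, relatively compact domain containing the zero set. We call $\varphi$ {\em admissible} if $\deg(\varphi,D)>0$ for every leaf $D$ on which $\varphi$ has a zero.

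\begin{theorem}\label{thm_main}
Let $X\subset\C^n$ be fibered by $f$. Then $\hR X$ is the union of $X$ and those leaves on which no admissible function has a zero. A function $\psi\in\cont(X)$ belongs to $\R(X)$ if and only if, for every $t\in\Gamma$, it is a uniform limit on $X_t$ of functions holomorphic near $H_t=\hR X\cap f^{-1}(t)$.
\end{theorem}

An entire function without zeros on $X$ is admissible, so Theorem~\ref{thm_main} contains the result of \cite{AGS}. The point is that admissible functions need only be continuous. In particular, the rational hull is preserved by homeomorphisms of the pair $(Y,X)$ that carry leaves to leaves and respect their orientations.

The description can be put in terms of boundaries. A {\em positive chain} is a nonempty finite sum $\sum n_jD_j$ of leaves with positive integer coefficients. For $X\subset Z\subset Y$, we say that it {\em bounds in $Z$} if $\sum n_j\deg(\varphi,D_j)=0$ for every $\varphi\in\cont(Y)$ without zeros on $Z$. When $Z$ is a finite complex and the $D_j$ are bordered surfaces, this means that $\sum n_j\partial D_j=0$ in $H_1(Z;\Q)$. Put $Z^0=X$, and let $Z^{k+1}$ be the union of $Z^k$ and all leaves that occur in positive chains bounding in $Z^k$.

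\begin{theorem}\label{thm_chain}
Let $X\subset\C^n$ be fibered by $f$, and suppose that the \v Cech group $H^1(X;\Z)$ has finite rank $b$.
\begin{enumerate}
\item[(i)] $X$ is rationally convex if and only if no positive chain bounds in $X$.
\item[(ii)] $H=Z^{b+1}$.
\item[(iii)] There is an algebraic hypersurface $V$, possibly empty, that misses $X$ and for which $\hR X$ is the union of $X$ and the leaves missing $V$, and
\[
\R(X)=\{\psi\in\cont(X):\psi|X_t\in\R_V(X_t)\text{ for all }t\in\Gamma\}.
\]
\end{enumerate}
\end{theorem}

Part (i) is the converse of the classical obstruction. Part (iii) says that a single algebraic $V$ gives equality in both inclusions of \cite{AGS}.

One might expect that always $H=Z^1$. For finite $b$ we prove this when $n=2$ and $f$ is a coordinate function (Proposition~\ref{prop_one}), but it fails for a smooth compact surface in $\C^2$ with $f=w^2-z^3$. This example is in Section~\ref{sec_other}. There we also show that $b+1$ is optimal for every $b$, that (i) fails for infinite $b$, and that Theorem~\ref{thm_main} fails over every planar set $\Gamma$ violating (F1). Some condition like (F2) is unavoidable, since every compact set satisfies (F1) with $f$ constant.

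Several ideas in the proofs have earlier sources. The localization to fibers by peak functions is as in \cite{AGS} and \cite[Theorem 1.2.16]{St07}. Lemma~\ref{lem_local} is an application of Oka's method for the second Cousin problem \cite{Ok39}. Passing to a high power of a function is familiar from \cite{DS95}, and in \cite{DG14} a closed curve transverse to a filling by discs is turned into a holomorphic curve that misses the torus. The alternative in Theorem~\ref{thm_chain}(i) is analogous to Sullivan's duality for foliation cycles \cite{Su76}. The main new step is the gluing in Proposition~\ref{prop_glue}, which requires no regularity of $X$, of $\Gamma$, or of the dependence of the fibers on $t$.

\section{Proof of Theorem~\ref{thm_main}}

All logarithms are continuous. We repeatedly use the following consequence of compactness and Tietze's theorem: if $Z\subset Y$ is compact and $u\in\cont(Z)$ has a logarithm on $Z_t$, then $u$ has a logarithm on the part of $Z$ over a neighborhood of $t$.

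The degree is additive under products. For a leaf $D$ over $t$, we have $\deg(\varphi,D)=0$ if $\varphi$ has a logarithm on $X_t$, since the domain in the definition can be chosen with boundary close to $X_t$. Now $H^1(X;\Z)$ is the group of zero-free continuous functions on $X$ modulo exponentials. So each class $c\in H^1(X;\Z)$ has a well-defined degree $c(D)$. We write $c\ge0$ if $c(D)\geq0$ for all leaves, and then put
\[
Z(c)=X\cup\bigcup\{D:c(D)=0\}.
\]
If $\varphi$ is admissible with class $c$, we also write $Z(\varphi)$ for $Z(c)$. It is the union of $X$ and the leaves on which $\varphi$ has no zeros.

The first three lemmas are essentially standard.

\begin{lemma}\label{lem_curve}
Let $L\subset\C^N$ be compact, and let $W$ be a purely one-dimensional analytic subset of $\C^N\setminus L$ that contains $E=\wh L\setminus L$. Then $E$ is the union of the bounded irreducible components of $W$.
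\end{lemma}

\begin{proof}
The bounded components lie in $E$ by the maximum principle. By Rossi's local maximum principle \cite{Ro60}, $E$ has no isolated points, and if $u$ is holomorphic near a point of $E$, then $|u|$, restricted to $E$, has no strict local maximum there.

Suppose that $E$ meets a component of the regular part of $W$ without containing it. In an affine local coordinate $\zeta$ on that component, there is a closed disc, with center $a$ say, that meets $E$ in exactly one point, lying on its boundary. Then $u=1/(\zeta-a)$ gives a contradiction. Thus $E$ contains each irreducible component whose regular points it meets, and these components are bounded. Any further point of $E$ would be isolated in $E$.
\end{proof}

For a polynomial $P$ without zeros on $X_t$, let $X_t^P$ be the set of $z\in\C^n$ such that
\begin{equation}\label{eq_Phull}
|Q(z)|\le|P(z)|^k\max_{X_t}|Q/P^k|
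\end{equation}
for all polynomials $Q$ and all integers $k\geq 0$.

\begin{lemma}\label{lem_Phull}
The set $X_t^P$ is the union of $X_t$ and the leaves over $t$ on which $P$ has no zeros. Every function holomorphic near $X_t^P$ is a uniform limit there of functions $Q/P^k$.
\end{lemma}

\begin{proof}
Let $L\subset\C^{n+1}$ be the graph of $1/P$ over $X_t$. Then $\wh L$ is the graph of $1/P$ over $X_t^P$. Apply Lemma~\ref{lem_curve} with $W$ the graph of $1/P$ over $\wh{X_t}\setminus(X_t\cup\{P=0\})$. The component of $W$ lying over a leaf is bounded exactly when $P$ has no zero on that leaf. The second assertion is the Oka--Weil theorem for $\wh L$.
\end{proof}

Let $\B^*$ be the set of polynomials $G(t,z)$ in $z$, with coefficients in $\cont(\Gamma)$, that have no zeros on $X$. By (F1), $\R(X)$ contains $\rho\circ f$ for every $\rho\in\cont(\Gamma)$. Hence it contains each $G\in\B^*$, and also $1/G$. The degree of $G$ on a leaf counts its zeros, so $G$ is admissible. By Lemma~\ref{lem_Phull}, $Z(G)_t=X_t^{G(t,\cdot)}$.

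\begin{lemma}\label{lem_H}
We have $H=\bigcap_{G\in\B^*}Z(G)$. This set is the union of $X$ and the leaves on which no member of $\B^*$ has a zero.
\end{lemma}

\begin{proof}
Evaluation at a point $z\in\hR X$ extends to a character $\chi$ of $\R(X)$. On $\cont(\Gamma)\circ f$ it is evaluation at a point $t\in\Gamma$, and necessarily $t=f(z)$. Let $\rho\in\cont(\Gamma)$ peak at $t$. For $u\in\R(X)$,
\[
|\chi(u)|=|\chi(u\,(\rho\circ f)^l)|\le\max_X|u\,(\rho\circ f)^l|\longrightarrow\max_{X_t}|u|\qquad(l\to\infty).
\]
Taking $u=Q/G^k$ gives $(t,z)\in Z(G)$.

Conversely, let $(t,z)$ belong to every $Z(G)$. Then no polynomial without zeros on $X$ vanishes at $z$, so $z\in\hR X$. The polynomials $p_j-t_jq$ vanish on $\wh{X_t}$, so $f(z)=t$ and $(t,z)\in H$.

Finally, a point of $Y\setminus X$ lies on only finitely many leaves. If each of them contains a zero of some member of $\B^*$, then the point is outside $Z(G)$, where $G$ is the product of these members.
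\end{proof}

It remains to replace admissible functions by members of $\B^*$. We first do this on one fiber.

\begin{lemma}\label{lem_local}
Let $\varphi\in\cont(Y)$ have no zeros on $X$, and suppose that $\deg(\varphi,D)\ge0$ for all leaves $D$ over a given point $t$. Let $L$ be the union of $X_t$ and the leaves over $t$ on which $\varphi$ has no zeros. Then there is a polynomial $P$ such that $P/\varphi$ has a logarithm on $L$. In particular, for all $s$ near $t$, $P$ has no zeros on $X_s$ and has the same degree as $\varphi$ on every leaf over $s$.
\end{lemma}

\begin{proof}
Put $W=\wh{X_t}\setminus X_t$ and regard $\varphi$ as a function on $\wh{X_t}$. The set $L$ is compact because the components of $W$ are locally finite. We may change $\varphi$ off $L$; this does not affect the degrees.

The zero set of $\varphi$ is compact in $W\setminus L$, so it contains only finitely many singular points of $W$. After a small change near these points, it contains none. It is then covered by finitely many connected, smoothly bounded domains $\Omega_j$, relatively compact in the regular part of $W$, lying in distinct leaves $D_j$, and with closures disjoint from $L$. The winding number of $\varphi$ along $\partial\Omega_j$ is $d_j=\deg(\varphi,D_j)\ge0$.

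Choose $a_j\in\Omega_j$ and an affine function $\zeta_j$ that is a local coordinate on $\Omega_j$ centered at $a_j$. A zero-free function on the boundary of a compact connected oriented surface has a zero-free extension if its total winding number is $0$. So we can change $\varphi$ inside $\Omega_j$ to make it equal to $\zeta_j^{d_j}$ near $a_j$ and zero-free on $\Omega_j\setminus\{a_j\}$. Extend $\varphi$ continuously to $\C^n$ so that $\varphi=\zeta_j^{d_j}$ on small disjoint balls $B_j$ about the points $a_j$. The polynomially convex set $\wh{X_t}$ has a Stein neighborhood $U$ in which all zeros of $\varphi$ lie in these balls.

Cover $U$ by the sets $U\cap B_j$, on which we put $g_\alpha=0$, and by open sets on which $\varphi$ has a logarithm $-g_\alpha$. The functions $\varphi e^{g_\alpha}$ are holomorphic, and so are the differences $g_\alpha-g_\beta$. Solving the additive Cousin problem, write $g_\alpha-g_\beta=u_\alpha-u_\beta$ with $u_\alpha$ holomorphic. Then $g=g_\alpha-u_\alpha$ is a continuous function on $U$, and $\varphi e^g$ is holomorphic. By the Oka--Weil theorem, there is a polynomial $P$ with $|P/(\varphi e^g)-1|<1$ on $L$.
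\end{proof}

\begin{lemma}\label{lem_compact}
If $c\ge0$, then $Z(c)$ is compact.
\end{lemma}

\begin{proof}
Fix $t$. By Lemmas~\ref{lem_local} and~\ref{lem_Phull}, there is a polynomial $P$ with $Z(c)_s=X_s^P$ for all $s$ in a closed neighborhood of $t$. The maximum of $|Q/P^k|$ on $X_s$ is upper semicontinuous in $s$. By \eqref{eq_Phull}, the part of $Z(c)$ over this neighborhood is therefore closed.
\end{proof}

\begin{prop}\label{prop_glue}
If $\varphi$ is admissible, there are an integer $N\geq1$ and $G\in\B^*$ such that $G/\varphi^N$ has a logarithm on $Z(\varphi)$. In particular, $Z(G)=Z(\varphi)$.
\end{prop}

\begin{proof}
The set $Z=Z(\varphi)$ is compact, and $\varphi$ has no zeros on it. By Lemma~\ref{lem_local}, there are an open cover $U_1,\dots,U_\ell$ of $\Gamma$, polynomials $P_i$, and continuous functions $g_i$ such that
\[
P_i=\varphi e^{g_i}\quad\text{on the part of $Z$ over }U_i.
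\]
For $s\in U_i$, the functions $P_i$ and $\varphi$ have equal degrees on the leaves over $s$. Hence
\begin{equation}\label{eq_Zs}
Z_s=X_s^{P_i}\qquad(s\in U_i).
\end{equation}
Take a partition of unity $\{\rho_i\}$ with compact supports $S_i\subset U_i$, and define $h=\varphi\exp(\sum\rho_jg_j)$ on $Z$. We will approximate a power of $h$ by a polynomial on each fiber.

Consider the compact set
\[
\Lambda_i=\{(s,\theta)\in S_i\times[0,1]^\ell:\theta_j=0\text{ whenever }s\notin S_j\}.
\]
For $(s,\theta)\in\Lambda_i$, define on $Z_s$ the function
\[
e_{i,s,\theta}=\exp\Big(\sum_j\theta_j(g_j-g_i)\Big),
\]
omitting the terms with $\theta_j=0$. It is jointly continuous in $(s,\theta,z)$. Each $g_j-g_i$ that occurs is a logarithm of $P_j/P_i$ on $Z_s$, and so extends holomorphically to a neighborhood of $Z_s$. By \eqref{eq_Zs} and Lemma~\ref{lem_Phull}, there are a polynomial $Q$ and an integer $k\geq1$ with
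\begin{equation}\label{eq_half}
\Big|\frac{Q}{P_i^k\,e_{i,s,\theta}}-1\Big|<\frac12\quad\text{on }Z_s.
\end{equation}
Since $Z$ is compact, the same $Q$ and $k$ serve for all nearby points of $\Lambda_i$. We can increase $k$ by multiplying $Q$ by $P_i$. So one value of $k$ serves for all $i$ and all $(s,\theta)\in\Lambda_i$. Put $N=k\ell$.

Fix $s\in\Gamma$, and choose $i$ with $\rho_i(s)\ge1/\ell$. Write $N\rho_j(s)=n_j+\theta_j$, where $n_j$ is an integer and $0\le\theta_j<1$. Then $(s,\theta)\in\Lambda_i$ and $n_i\ge k$. The number $r=\sum\theta_j=N-\sum n_j$ is a nonnegative integer, and
\[
h^N=P_i^{\,r}\Big(\prod_jP_j^{n_j}\Big)e_{i,s,\theta}\quad\text{on }Z_s.
\]
With $Q$ as in \eqref{eq_half}, the function $Q_s=Q\,P_i^{r-k}\prod_jP_j^{n_j}$ is a polynomial, because $n_i\geq k$. It satisfies $|Q_s/h^N-1|<1/2$ on $Z_s$, and hence on the part of $Z$ over a neighborhood of $s$.

Choose finitely many of these neighborhoods covering $\Gamma$ and a subordinate partition of unity $\{\sigma_s\}$. Then $G(t,z)=\sum\sigma_s(t)Q_s(z)$ satisfies $|G/h^N-1|<1/2$ on $Z$. Thus $G\in\B^*$, and $G/\varphi^N$ has a logarithm on $Z$.
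\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Members of $\B^*$ are admissible. Conversely, by Proposition~\ref{prop_glue}, every admissible function has zeros on the same leaves as some member of $\B^*$. The description of the hull now follows from Lemma~\ref{lem_H}.

Rational functions without poles on $X$ are holomorphic near $\hR X$, so the condition on $\psi$ is necessary. For sufficiency, let $u$ be holomorphic near $H_t$. The compact sets $Z(G)_t$ have intersection $H_t$, and $Z(G_1G_2)\subset Z(G_1)\cap Z(G_2)$. So one of them lies in the domain of $u$. By Lemma~\ref{lem_Phull}, $u$ is a uniform limit on $X_t$ of functions $Q/G^k\in\R(X)$.

Thus, if $\psi$ satisfies the condition and $\varepsilon>0$, then for each $t$ some member of $\R(X)$ is within $\varepsilon$ of $\psi$ on $X_t$, and so on all nearby fibers. A partition of unity in $\cont(\Gamma)\circ f\subset\R(X)$ combines these into a member of $\R(X)$ within $\varepsilon$ of $\psi$ on $X$.
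\end{proof}

Nothing is lost in Theorem~\ref{thm_chain} by using only curves that lie in fibers. Indeed, by (F1), $\rho\circ f$ is holomorphic on any analytic set in $\hR X$ for every real $\rho\in\cont(\Gamma)$, so $f$ is locally constant on such a set.

\section{Proof of Theorem~\ref{thm_chain}}

In this section $E=H^1(X;\Z)\otimes\Q$ has finite dimension $b$. We regard each leaf $D$ as the linear functional $c\mapsto c(D)$ on $E$. Cones are convex cones over $\Q$.

\begin{lemma}\label{lem_cone}
The cone generated by all leaves is generated by finitely many of them.
\end{lemma}

\begin{proof}
Fix $t$, and choose functions whose classes form a basis of $E$. Each has zeros on only finitely many leaves over $t$. So only finitely many leaves over $t$ are nonzero as functionals. Let $C_t$ be the cone they generate. Its dual cone is generated by finitely many integral classes $c_1,\dots,c_r$.

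By Lemma~\ref{lem_local}, on the leaves over points near $t$, each $c_l$ has the same degrees as some polynomial. Thus $c_l(D)\geq0$ for every $l$ and every such leaf $D$. By Farkas' lemma, $D\in C_t$. Finitely many of these neighborhoods cover $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_chain}]
Suppose that $Z^k\subset H$ and that $\sum n_jD_j$ bounds in $Z^k$. An admissible function has no zeros on $H$ and has nonnegative degrees. So it has degree $0$ on each $D_j$, and therefore no zeros there. By Theorem~\ref{thm_main} and induction, $Z^k\subset H$ for all $k$.

The classes of the functions in $\cont(Y)$ without zeros on $Z^k$ form a group, inverses being given by complex conjugation. Let $E_k\subset E$ be its span, and let $C$ be the cone generated by the restrictions of the leaves to $E_k$. A leaf $D$ occurs in a positive chain bounding in $Z^k$ exactly when $-D|E_k\in C$. The leaves already in $Z^k$ have this property.

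By Lemma~\ref{lem_cone}, $C$ is finitely generated. For each generator whose negative is not in $C$, Farkas' lemma gives an element of $E_k$ that is positive on this generator and nonnegative on $C$. A multiple of the sum of these elements is an integral class $c\in E_k$ that is nonnegative on $C$ and vanishes there precisely on $C\cap(-C)$. Hence
\begin{equation}\label{eq_step}
c\ge0\quad\text{and}\quad Z^{k+1}=Z(c).
\end{equation}
In particular, $Z^{k+1}$ is compact.

Since $E=E_0\supset E_1\supset\cdots$, there is a $k\le b$ with $E_{k+1}=E_k$. For this $k$, a positive multiple of $c$ is the class of a function $\varphi\in\cont(Y)$ without zeros on $Z(c)$. On each leaf not in $Z(c)$, its degree is positive. So $\varphi$ is admissible, and
\[
H\subset Z(\varphi)=Z^{k+1}\subset Z^{b+1}\subset H.
\]
This proves (ii). No positive chain bounds in $X$ exactly when $Z^k=X$ for all $k$, so (i) follows.

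For (iii), Proposition~\ref{prop_glue} gives $G\in\B^*$ with $Z(G)=H$. Approximate its coefficients by rational functions without poles on $\Gamma$, and clear denominators. This yields a polynomial $G_1(t,z)$ in $\B^*$ with the same degrees as $G$ on all leaves. For large $l$, the function $P(z)=q(z)^lG_1(f(z),z)$ is a polynomial. It has no zeros on $X$, hence none on $\hR X$. On a leaf over $t$ we have $p_j=t_jq$ and $q\not\equiv0$, so $P=q^lG_1(t,\cdot)$ there. Therefore $P$ has a zero on every leaf not in $H$.

Take $V=\{P=0\}$. By Lemma~\ref{lem_Phull}, $H_t=X_t^P$, and $\R_V(X_t)$ is the closure of the functions holomorphic near $H_t$. The formula for $\R(X)$ follows from Theorem~\ref{thm_main}.
\end{proof}

In two common situations, the first step already gives the hull.

\begin{prop}\label{prop_one}
Under the hypotheses of Theorem~\ref{thm_chain}, $H=Z^1$ if either
\begin{enumerate}
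\item[(a)] the leaves in $Z^1$ lie over finitely many points of $\Gamma$, or
\item[(b)] $n=2$ and $f(z,w)=z$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $c$ as in \eqref{eq_step} with $k=0$, and let $\varphi$ represent $c$. It suffices to find an admissible function with the same degrees as $\varphi$.

(a) For each of the finitely many points $t$, Lemma~\ref{lem_local} gives a polynomial $P$ with $\varphi=Pe^g$ on $X_t$. It has no zeros on $Z^1_t$, since it has degree $0$ on the leaves there. Extending $g$ to $Z^1_t$, we obtain a zero-free extension of $\varphi|X$ to $Z^1$. Any further continuous extension to $Y$ is admissible.

(b) Let $\mathcal S_t$ be the set of polynomials $P(w)$ of degree at most $d$ for which $P/\varphi$ has a logarithm on $X_t$. The set $\mathcal S=\{(t,P):P\in\mathcal S_t\}$ is open in $\Gamma\times\C^{d+1}$. By Lemma~\ref{lem_local} and compactness, we can fix $d$ so that no $\mathcal S_t$ is empty. Count $d-\deg P$ zeros of $P$ at infinity. Two members of $\mathcal S_t$ then have equally many zeros in each component of the complement of $X_t$ in the Riemann sphere. Moving the zeros within these components shows that $\mathcal S_t$ is path connected.

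Cover $\Gamma$ by finitely many closed sets $F_i$, with polynomials $P_i$ that belong to $\mathcal S_t$ for all $t\in F_i$. For each $t$, join by paths in $\mathcal S_t$ those $P_i$ for which $t\in F_i$. Choose a neighborhood $V_t$ of $t$ that meets no other $F_i$ and over which these paths stay in $\mathcal S$.

By (F1), the planar set $\Gamma$ has no interior, so its dimension is at most one \cite{HW41}. It thus has a finite open cover $\{W_k\}$ without triple intersections, so fine that $W_k\cup W_l$ lies in some $V_t$ whenever $W_k\cap W_l\ne\emptyset$. Choose $i(k)$ so that $F_{i(k)}$ meets $W_k$. If $W_k$ meets $W_l$, then $P_{i(k)}$ and $P_{i(l)}$ are joined by a path that lies in $\mathcal S_s$ for all $s\in W_k\cup W_l$.

These vertices and paths define a map from the nerve of the cover, which is a graph, to $\C^{d+1}$. Compose it with the map from $\Gamma$ to the nerve given by a partition of unity. The result is a function $G\in\B^*$ with $G(t,\cdot)\in\mathcal S_t$ for all $t$.
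\end{proof}

\section{Klein bottles}

Rudin's Klein bottle \cite{Ru81} is the set $K$ of points
\[
\big(e^{2i\theta}g(s)^2,\ e^{i\theta}g(s)(\sin s+i\sin2s)\big),\qquad \theta,s\in\rl,
\]
where $g(s)=a_0+a_1\cos s$ and $0<a_1<a_0$. It is fibered by $f=w^2/z$. As computed in \cite[Section 3]{AGS}, its leaves are discs through the origin and one annulus $A\subset\{w=0\}$ that misses the origin.

The function $z$ is admissible and vanishes on every disc, so $\hR K\subset K\cup A$. Its class is nonzero, and therefore spans the one-dimensional space $H^1(K;\Q)$. Hence every class has degree $0$ on $A$, and $\hR K=K\cup A$. This recovers the hull found in \cite{AGS}. An obstruction of the same kind is present in every fibered totally real Klein bottle.

\begin{cor}
Let $K\subset\C^2$ be a smooth totally real Klein bottle fibered by a rational function, and let $c$ generate $H^1(K;\Z)$. Then $c(D)=0$ for some leaf $D$, or $c$ takes both signs on the leaves. In the first case $D\subset\hR K$. In the second, $\hR K$ contains every leaf.
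\end{cor}

\begin{proof}
As noted in \cite{AGS}, the theorems of Duval and Sibony \cite{DS95} and Shevchishin \cite{Sh09} imply that $K$ is not rationally convex. By Theorem~\ref{thm_chain}(i), some positive chain bounds in $K$, which gives the alternative. In either case, the leaves in question belong to $Z^1$.
\end{proof}

\section{Other examples}\label{sec_other}

\subsection*{A smooth surface that needs two steps}
Let $f=w^2-z^3$, so that $F=f^{-1}(1)$ is a torus with one puncture. Put $\Delta=\{|t-1|<1\}$. The map $(t,z,w)\mapsto(t^{1/3}z,t^{1/2}w)$ identifies $\Delta\times F$ with $f^{-1}(\Delta)$, and we work in this product.

Let $\beta_1,\beta_2\subset F$ be disjoint, smooth, nonseparating simple closed curves that together bound an annulus $A$. Put $\sigma=|z|^2+|w|^2$ on $F$. Choose $R$ so large that every $r\ge R-1$ is a regular value of $\sigma$, and $\{\sigma<r\}$ is a connected set that contains $\overline A$ and is separated by neither $\beta_i$. Let
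\[
M=\{(t,p)\in\rl\times F:\sigma(p)+2R(t-1)^2\le R\}.
\]
This is a compact $3$-manifold with smooth boundary, lying over an interval $I\subset\Delta$.

Choose distinct real points $v_1,v_2$ so close to $1$ that $\overline A$ lies in a set $\{\sigma<r\}\subset M_t$ with $r\geq R-1$ for all $t$ between them, endpoints included. Choose circles $\Gamma_1,\Gamma_2\subset\Delta$ that cross each other and are tangent to the real axis at $v_1,v_2$. Then
\[
X=\partial M\cup(\Gamma_1\times\beta_1)\cup(\Gamma_2\times\beta_2)
\]
is a smooth closed surface, the union being disjoint. It is fibered over $\Gamma=I\cup\Gamma_1\cup\Gamma_2$, which satisfies (F1) because it has area zero. Since $\sigma$ is subharmonic, the leaves over $I$ are the components of the slices $M_t\setminus X_t$. The only other leaves are two copies of $A$, over the two points of $\Gamma_1\cap\Gamma_2$.

For $\varphi$ without zeros on $X$, the sum of its degrees on the leaves over $t\in I$ is locally constant in $t$, and is $0$ at the ends of $I$. So $M\subset Z^1$.

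Now choose $\varphi$ equal to $1$ on $\partial M\cup(\Gamma_2\times\beta_2)$ and winding once along $\beta_1$ on $\Gamma_1\times\beta_1$. Its degree is $0$ on each leaf over $I\setminus\{v_1\}$. There is only one leaf over $v_1$, so the degree is $0$ there too. On the two copies of $A$, the degrees are equal and nonzero. Hence neither copy occurs in a positive chain bounding in $X$, and $Z^1=X\cup M$.

However, $\{v_1\}\times\beta_1$ and $\{v_2\}\times\beta_2$ are homotopic in $M$. So each copy of $A$ bounds in $Z^1$, and $H=Z^2\neq Z^1$.

\subsection*{Sets that need $b+1$ steps}
Let $\T$ be the unit circle and put $k=b+1$. Take disjoint copies $M_1,\dots,M_k$ of $\T\times(\T\cup\{0\})$, and consider in $M_j$ the loops
\[
\mu_j=\{1\}\times\T,\qquad\lambda_j=\T\times\{1\},\qquad\gamma_j=\T\times\{0\}.
\]
Attach discs along $\gamma_1$, along $\mu_k$, and along every $\lambda_j$. For $j<k$, attach an annulus joining $\mu_j$ to $\gamma_{j+1}$. Call the resulting complex $X$, and let $X^j$ be the component containing $\mu_j$. The loops $\mu_1,\dots,\mu_{k-1}$ form a basis of $H_1(X;\Z)$, so its rank is $b$.

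Let $f:X\to\Gamma$ be the quotient map that collapses each set $\{s\}\times(\T\cup\{0\})\subset M_j$ to a point. The space $\Gamma$ is compact, metrizable and two-dimensional, so it embeds in $\rl^5$ \cite{HW41}. Choose $w\in\cont(X)$ equal to $2^{-j}$ times the second coordinate on $M_j$, and with $|w|\le2^{-j}$ on $X^j$. Then $(f,w)$ embeds $X$ in $\rl^5\times\C\subset\C^6$, where it is fibered by the projection to $\C^5$. The leaves are punctured discs. They form $k$ families, the $j$th of which fills $M_j$ out to a solid torus.

Let $d_j$ be the winding number of $\varphi$ along $\mu_j$, which is its degree on each leaf of the $j$th family. Always $d_k=0$, while $d_1,\dots,d_{k-1}$ are arbitrary. If $\varphi$ has no zeros on the $j$th solid torus, then its winding numbers along $\gamma_j$ and $\lambda_j$ agree. Thus
\begin{equation}\label{eq_down}
\varphi\text{ has no zeros on the $j$th family}\ \Longrightarrow\ d_{j-1}=0\qquad(j\geq2).
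\end{equation}
On the other hand, $X^1,\dots,X^{j-2}$ remain components when the families $j,\dots,k$ are adjoined to $X$, so $d_1,\dots,d_{j-2}$ remain arbitrary. By induction, $Z^i$ consists of $X$ and exactly the last $i$ families. Hence $Z^b\neq Z^{b+1}=H$.

\subsection*{Infinite Betti number}
Repeat the last construction with $k=\infty$, omitting the disc along $\mu_k$, and replace $X$ and $\Gamma$ by their one-point compactifications. With $w=0$ at the added point, we again obtain a fibered set in $\C^6$. Every finitely supported integer sequence $(d_j)$ occurs, so no positive chain bounds in $X$.

An admissible function has a logarithm near the added point, so $d_j=0$ for large $j$. By admissibility, it has no zeros on the $j$th family when $d_j=0$. Descending by means of \eqref{eq_down}, we find that it has no zeros at all. By Theorem~\ref{thm_main}, $H=Y$, and $X$ is not rationally convex.

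\subsection*{The condition on the base}
Let $\Gamma\subset\C$ be any compact set with $\R(\Gamma)\ne\cont(\Gamma)$. Choose $g\in\cont(\Gamma)$ at distance at least $1$ from $\R(\Gamma)$, and put
\[
X=\{(z,w):z\in\Gamma,\ |w-g(z)|=1\},\qquad f(z,w)=z.
\]
The function $w-g(z)$ is admissible and has a zero on every leaf. We show that $X$ is nevertheless not rationally convex.

If it were, then by compactness a finite product of polynomials would give a polynomial $P$ with no zeros on $X$ and at least one zero in each disc $\{|w-g(z)|<1\}$, $z\in\Gamma$. Extend $g$ continuously to $\C$. For $z$ near $\Gamma$, let $u(z)$ be the mean of the zeros of $P(z,\cdot)$ in this disc. By the residue theorem $u$ is holomorphic near $\Gamma$, so $u\in\R(\Gamma)$ by Runge's theorem. But $|u-g|<1$ on $\Gamma$, a contradiction.

A translation in each fiber carries $X$ onto the rationally convex set $\Gamma\times\T$. So for planar $\Gamma$, condition (F1) is necessary as well as sufficient for the rational hulls of sets over $\Gamma$ to be determined by topology.

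\end{document}
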